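\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newproof{proof}{Proof}

\newcommand{\NCM}{\mathsf{NCM}}
\newcommand{\NPCM}{\mathsf{NPCM}}
\newcommand{\NFA}{\mathsf{NFA}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\conf}{\mathrm{conf}}

\begin{document}

\begin{frontmatter}

\title{On Store Languages of Flip-Pushdown Machines with Counters: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ibarra and McQuillan proved that if a pushdown automaton has reversal-bounded counters and may flip its pushdown a bounded number of times, then its store language is accepted by a machine with reversal-bounded counters alone. A short proof of this theorem is given. It rests on two independent lemmas. The first removes pops and flips from a regular language of pushdown instructions, while preserving the final pushdown contents and the counts of auxiliary letters. The second reduces all counter tests to linear conditions on such counts. Apart from textbook closure properties, only Parikh's theorem is used.
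\end{abstract}

\begin{keyword}
Automata \sep Store Languages \sep Counter Machines \sep Flip-Pushdown Automata \sep Parikh's Theorem
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The store language of a machine records the states and store contents that the machine passes through on its way to acceptance. For a pushdown automaton, this language is regular \cite{Greibach}. It remains regular if the automaton may flip its pushdown, that is, reverse the contents, a bounded number of times \cite{IM18}.

Regularity is lost once reversal-bounded counters \cite{Ibarra} are attached. However, Ibarra and McQuillan \cite[Propositions 4 and 9]{IM19} showed that the pushdown is still not needed to accept the store language: the store language of a pushdown automaton with $r$ flips and reversal-bounded counters (an $r$-flip $\NPCM$) is accepted by a finite automaton with reversal-bounded counters (an $\NCM$). This is the central result of their paper. It has applications to reachability \cite{IM19} and to the boundedness problem \cite{IM24}, and an analogue is known for finite-crossing Turing machines \cite{FIJM}. As noted in \cite{IM19}, the case $r=0$ can also be derived from a long construction of Ibarra and Dang \cite{ID}.

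The proof in \cite{IM19} handles the pushdown and the counters together. The machine is first put into a normal form, whose effect on the store language is later undone by a transducer. Parts of computations are then described by auxiliary pushdown automata that also track which counters have become empty, and these are replaced by finite automata using Parikh's theorem. Finally, each flip is simulated by a finite-crossing two-way counter machine, which is made one-way by a theorem of Gurari and Ibarra \cite{GI} and then used to load a new $\NPCM$.

In Section \ref{sec:store}, the same theorem is proved by keeping the two kinds of store apart. Transitions are only counted while the pushdown is being eliminated, and all counter tests are checked afterwards from the counts. All the languages manipulated in between are regular, so a flip amounts to reversing a regular language. No normal form, two-way machine, or earlier result on counter machines is required. Section \ref{sec:reach} recalls how such results transfer to reachability problems.

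The ingredients have clear precedents. Writing pushdown instructions as letters and bypassing the well-bracketed paths of an automaton goes back to Benois \cite{Benois}; see the survey \cite{CH}. Bouajjani, Esparza, and Touili \cite{BET} combined such constructions with commutative information about paths. Cutting at the pushes that are never undone, applying Parikh's theorem between the cuts, and treating the flips one at a time are all already in \cite{IM19}. Trading a flip for a reversal is the idea behind the input-reversal technique of Holzer and Kutrib \cite{HK}. Dividing a reversal-bounded computation into boundedly many phases that are checked arithmetically is standard; see in particular Hague and Lin \cite{HL}. What is contributed here is the formulation of Lemma \ref{lem:stack}, and the short proof to which it leads.

\section{Preliminaries}
\label{sec:prelims}

Standard facts on regular and context-free languages are assumed \cite{HU}. The empty word is $\lambda$, the reverse of $w$ is $w^R$, and an $\NFA$ is a nondeterministic finite automaton. \emph{Parikh's theorem} \cite{Parikh} is used in the following form: from a context-free language one can construct a regular language with the same set of vectors of letter counts.

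It will also be convenient to \emph{cut} a regular language $K$ at a letter $a$. The set $\{(u,v) \mid uav\in K\}$ is a finite union of products of non-empty regular languages, with one product for each $a$-edge that lies on an accepting path of an $\NFA$ for $K$.

An $r$-flip $\NPCM$ $M$ has a finite state set $Q$, an initial state $q_0$, final states $F$, a one-way input in $\Sigma^*\lhd$, a pushdown over $\Gamma$, and $k$ counters. Pushdown contents are written with the top at the right. They begin with a marker $Z_0$ that is never removed. The machine starts with $Z_0$ on the pushdown and all counters zero. Each transition $t$ in the finite set $T$ has a source and a target state, reads an element of $\Sigma\cup\{\lambda,\lhd\}$, and acts on the stores as follows.
\begin{itemize}
\item It requires a particular top symbol $X$. It either replaces $X$ by a word $\eta$, or \emph{flips} the pushdown from $Z_0\gamma$ to $Z_0\gamma^R$.
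\item It tests each counter for zero, and so requires the vector of counter values to lie in a set $G(t)$ that is a product of $k$ intervals, each $\{0\}$ or $\{1,2,\ldots\}$. It then adds a vector $d(t)\in\{-1,0,1\}^k$. No transition decreases a counter that it requires to be zero.
\end{itemize}
A move \emph{reverses} a counter if it changes it in the direction opposite to its previous change. A computation is accepting if it reads the whole input and ends in $F$. Accepting computations make at most $r$ flips and reverse each counter at most $l$ times, for a given $l$. (It will not matter whether this is a promise about $M$ or a part of the acceptance condition.) An $\NPCM$ is a $0$-flip $\NPCM$, and an $\NCM$ is such a machine without the pushdown.

For $x\in\mathbb{N}_0^k$, write $c^x=c_1^{x_1}\cdots c_k^{x_k}$, where the $c_j$ are new letters. The \emph{store language} $S(M)$ consists of the words $q\gamma c^x$ such that some accepting computation is at some moment in state $q$, with pushdown contents $\gamma$ and counter values $x$.

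\section{Store Languages of $r$-flip $\NPCM$s}
\label{sec:store}

The pushdown is treated first, with no reference to counters. Let $\Delta$ be an alphabet of \emph{tokens}, let $\bar\Gamma=\{\bar X\mid X\in\Gamma\}$, and let $\rho$ be a new letter. The letters of $\Omega=\Gamma\cup\bar\Gamma\cup\{\rho\}\cup\Delta$ act as instructions on words $w\in\Gamma^*$:
\[
w\cdot X=wX,\qquad (wX)\cdot\bar X=w,\qquad w\cdot\rho=w^R,\qquad w\cdot a=w\quad(a\in\Delta).
\]
The pop $\bar X$ is undefined on words that do not end in $X$. A word $z\in\Omega^*$ acts letter by letter, from left to right. Let $\psi(z)\in\mathbb{N}_0^\Delta$ count the tokens in $z$. The set of \emph{outcomes} of $K\subseteq\Omega^*$ is
\[
\out(K)=\{(\lambda\cdot z,\ \psi(z)) \mid z\in K \mbox{ and } \lambda\cdot z \mbox{ is defined}\}.
\]
If $K$ contains only pushes and tokens, then its outcomes can be read directly from its words. The first lemma reduces to this case.

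\begin{lemma}
\label{lem:stack}
Let $K\subseteq\Omega^*$ be a regular language whose words contain $\rho$ at most $r$ times. Then a regular language $K'\subseteq(\Gamma\cup\Delta)^*$ with $\out(K')=\out(K)$ can be constructed.
\end{lemma}
\begin{proof}
First let $r=0$. Let $D$ be the language of well-bracketed words, generated by $B\to\lambda\mid aB\mid XB\bar XB$ for $a\in\Delta$ and $X\in\Gamma$. Words of $D$ leave every pushdown unchanged. If $z\in K$ and $\lambda\cdot z=X_1\cdots X_n$, then cutting $z$ at the $n$ pushes that are never undone shows that
\begin{equation}
\label{eq:factor}
z\in DX_1DX_2\cdots DX_nD.
\end{equation}
Take an $\NFA$ $A$ for $K$. For states $p,p'$, the words of $D$ that label paths from $p$ to $p'$ form a context-free language. Erasing all letters but tokens and applying Parikh's theorem gives an $\NFA$ $A_{p,p'}$ over $\Delta$ with the same set of token counts. Now keep only the edges of $A$ labelled in $\Gamma$, and for each pair $p,p'$ insert a copy of $A_{p,p'}$ leading from $p$ to $p'$. Let $K'$ be the language accepted. Replacing the $D$-factors in (\ref{eq:factor}) by passes through these copies gives $\out(K)\subseteq\out(K')$. Replacing each pass through a copy by a path of $A$ with label in $D$ and the same token counts gives the converse.

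Now let $r>0$. Cutting at the last $\rho$ writes $K$ as a finite union $K_0\cup\bigcup_{i\ge1}K_i\,\rho\,L_i$, where $K_0$ and the $L_i$ are regular and $\rho$-free, and the other $K_i$ are regular with at most $r-1$ occurrences of $\rho$ in each word. Induction gives $K_i'\subseteq(\Gamma\cup\Delta)^*$ with the same outcomes as $K_i$. For $u\in(\Gamma\cup\Delta)^*$, the words $u\rho$ and $u^R$ have the same outcome, because token counts do not depend on order. Also, the outcome of a word $uv$ depends on $u$ only through the outcome of $u$. Hence
\[
\out(K_i\,\rho\,L_i)=\out(K_i'\,\rho\,L_i)=\out\bigl((K_i')^R L_i\bigr).
\]
So $K$ has the same outcomes as the $\rho$-free regular language $K_0\cup\bigcup_{i\ge1}(K_i')^RL_i$, to which the case $r=0$ applies.
\qed
\end{proof}

\begin{example}
Let $a,b,e$ be tokens, and let $K=(aX)^*(bY)^*\rho\,(\bar Xe)^*$. Removing the flip gives $(Yb)^*(Xa)^*(\bar Xe)^*$. Removing the pops then gives $(Yb)^*(Xa)^*(ae)^*$. All three languages have the outcomes $(Y^jX^{i-m},(i,j,m))$ with $m\le i$.
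\end{example}

Next, the counters are treated, with no reference to the pushdown. Extend $d$ additively to $T^*$. A word $\alpha\in T^*$ is \emph{legal at} $x$ if all of its counter tests succeed when started from $x$, that is, if $x+d(\alpha')\in G(t)$ for every prefix $\alpha't$ of $\alpha$. It is \emph{monotone} if it does not both increase and decrease the same counter. It is \emph{steady at} $x$ if
\begin{itemize}
\item $\alpha$ is a single transition $t$ with $x\in G(t)$, or
\item $\alpha$ is monotone, and both $x$ and $x+d(\alpha)$ lie in $G(t)$ for every $t$ occurring in $\alpha$.
\end{itemize}
Unlike legality, steadiness does not depend on the order of the transitions. It is a Boolean combination of linear inequalities in $x$ and the numbers of occurrences of the transitions in $\alpha$. Put $N=2k(2l+1)+1$.

\begin{lemma}
\label{lem:counters}
A word that is steady at $x$ is legal at $x$. Conversely, if $\alpha$ is legal at $x\in\mathbb{N}_0^k$ and reverses each counter at most $l$ times, then $\alpha=\alpha_1\cdots\alpha_N$, where each $\alpha_i$ (possibly empty) is steady at $x+d(\alpha_1\cdots\alpha_{i-1})$.
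\end{lemma}
\begin{proof}
Along a monotone word, every counter stays between its initial and final values. Since each $G(t)$ is a product of intervals, the first statement follows.

For the second, call a move \emph{special} if it reverses a counter, or takes a counter from zero to positive or back. Each counter has at most $l+1$ monotone phases, and in each phase it passes between zero and positive at most once. So there are at most $k(2l+1)$ special moves. Make each of them a factor by itself; such a factor is steady. Each of the at most $k(2l+1)+1$ remaining stretches is monotone, and the same counters are zero throughout it, including at both ends. A test that succeeds somewhere in the stretch therefore succeeds at both ends, so the stretch is steady. Add empty factors to reach $N$.
\qed
\end{proof}

The two lemmas can now be combined. Intuitively, an accepting computation is split at the observed configuration. Its past, run forwards, and its future, run backwards, both build the observed pushdown contents. By Lemma \ref{lem:stack}, two finite automata can read those contents and report how often each transition was used in each factor. By Lemma \ref{lem:counters}, nothing more is needed to check the counters.

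\begin{theorem}
\label{thm:main}
For every $r\ge0$ and every $r$-flip $\NPCM$ $M$, an $\NCM$ accepting $S(M)$ can be constructed.
\end{theorem}
\begin{proof}
Call $\alpha\in T^*$ \emph{admissible} if its transitions form a path from $q_0$ to $F$, read a word of $\Sigma^*\lhd$, make at most $r$ flips, and reverse each counter at most $l$ times. This is a regular condition. Let $\op(t)=\bar X\eta$ if $t$ replaces $X$ by $\eta$, and let $\op(t)=\bar XXZ_0\,\rho\,\bar Z_0$ if $t$ flips with $X$ on top. In both cases $\op(t)$ performs exactly the pushdown test and action of $t$. Thus the accepting computations are the admissible words $\alpha$ that are legal at $0$ and for which $Z_0\cdot\op(\alpha)$ is defined.

Take $\Delta=T\times\{1,\ldots,2N\}$, and write $\alpha^{(i)}$ for $\alpha$ with each letter $t$ replaced by $(t,i)$. Let $W$ be the regular language of all words
\[
uqv,\qquad u=\alpha_1^{(1)}\cdots\alpha_N^{(N)},\qquad v=\alpha_{N+1}^{(N+1)}\cdots\alpha_{2N}^{(2N)},
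\]
such that $\alpha_1\cdots\alpha_{2N}$ is admissible and $q$ is the state reached after $\alpha_1\cdots\alpha_N$. The vector $n=\psi(u)+\psi(v)$ gives the number of occurrences of each transition in each $\alpha_i$. Hence the condition
\[
\mbox{each $\alpha_i$ is steady at $d(\alpha_1\cdots\alpha_{i-1})$, and $x=d(\alpha_1\cdots\alpha_N)$}
\]
is a fixed Boolean combination $\Phi(n,x)$ of linear inequalities with integer coefficients. Let $h:\Delta^*\to\Omega^*$ be the homomorphism that maps $(t,i)$ to $(t,i)\,\op(t)$. Then $q\gamma c^x\in S(M)$ if and only if some $uqv\in W$ satisfies
\begin{equation}
\label{eq:char}
Z_0\cdot h(u)=\gamma,\qquad \gamma\cdot h(v)\mbox{ is defined},\qquad \Phi(\psi(u)+\psi(v),x).
\end{equation}
Indeed, given an accepting computation through $q\gamma c^x$, apply Lemma \ref{lem:counters} to the parts before and after that configuration. Conversely, if (\ref{eq:char}) holds, then all pushdown instructions succeed, and all counter tests succeed by Lemma \ref{lem:counters}. So $\alpha_1\cdots\alpha_{2N}$ is an accepting computation, and it is at $q\gamma c^x$ after $\alpha_N$.

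For $z\in\Omega^*$, let $z^{-1}$ be $z^R$ with each $X$ and $\bar X$ interchanged. Then $\gamma\cdot z=w$ if and only if $w\cdot z^{-1}=\gamma$. Therefore $\gamma\cdot z$ is defined if and only if $\lambda\cdot(wz^{-1})=\gamma$ for some $w\in\Gamma^*$.

Cutting at the state letter writes $W$ as a finite union of languages $KqL$, with $K,L\subseteq\Delta^*$ regular and non-empty. For each of these, the regular languages $Z_0h(K)$ and $\Gamma^*h(L)^{-1}$ have at most $r$ occurrences of $\rho$ in each word. Let $K',L'\subseteq(\Gamma\cup\Delta)^*$ be obtained from them by Lemma \ref{lem:stack}, so that
\begin{align*}
\out(K')&=\{(\gamma,\psi(u))\mid u\in K,\ Z_0\cdot h(u)=\gamma\},\\
\out(L')&=\{(\gamma,\psi(v))\mid v\in L,\ \gamma\cdot h(v)\mbox{ is defined}\}.
\end{align*}
By (\ref{eq:char}), $S(M)$ is the union, over the languages $KqL$, of the sets
\[
\{q\gamma c^x\mid (\gamma,m)\in\out(K'),\ (\gamma,m')\in\out(L'),\mbox{ and }\Phi(m+m',x)\mbox{ for some }m,m'\}.
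\]

An $\NCM$ accepts this union as follows. It guesses $KqL$ and reads $q$. It runs $\NFA$s for $K'$ and $L'$ in parallel on $\gamma$, taking their token edges as $\lambda$-moves, and checks that both accept. It then reads $c^x$. To evaluate $\Phi$, write each inequality so that both sides have non-negative coefficients and constants, and give each side its own counter. This counter is first set to the constant term, and is increased by the appropriate coefficient whenever a token edge is taken or a letter $c_j$ is read. At the end, the two counters of each inequality are decreased together until one is zero, which decides that inequality. The machine accepts if $\Phi$ holds. Each counter reverses at most once, and every step of the construction is effective.
\qed
\end{proof}

The case $r=0$ is the result for $\NPCM$s. When $k=0$, the condition $\Phi$ is always true and no counters are needed, which recovers the results of \cite{Greibach,IM18} mentioned in Section \ref{sec:intro}.

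\begin{corollary}
The store language of every $r$-flip pushdown automaton is regular.
\end{corollary}

\section{Store Languages and Reachability Problems}
\label{sec:reach}

Results on store languages are applied in \cite{IM19} through a general equivalence. Its proof there is already immediate from the definitions, and is recalled only for completeness.

Let $\conf(M)$ be the regular set of store configurations of a machine $M$. For $C\subseteq\conf(M)$, let $\post_M^*(C)$ and $\pre_M^*(C)$ be the configurations reachable from $C$ and those from which $C$ is reachable. A machine model can be \emph{loaded} and \emph{unloaded} by a language family if, for each of its machines $M$ and each $C\subseteq\conf(M)$ in the family, it contains machines $M_C^+$ and $M_C^-$ that behave as follows. The machine $M_C^+$ sets up an arbitrary member of $C$, runs $M$, and may accept at any moment. The machine $M_C^-$ sets up an arbitrary member of $\conf(M)$, runs $M$, and may at any moment test for membership in $C$, accepting exactly if the test succeeds. Both use new states except while running $M$.

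\begin{proposition}[{\cite[Theorem 20]{IM19}}]
Let a machine model be loadable and unloadable by a family $\mathcal{L}_1$ containing the regular languages. Let $\mathcal{L}_2$ be closed under intersection and under intersection with regular languages. Then all store languages of the model are in $\mathcal{L}_2$ if and only if $\post_M^*(C)$ and $\pre_M^*(C)$ are in $\mathcal{L}_2$ for all its machines $M$ and all $C\subseteq\conf(M)$ in $\mathcal{L}_1$.
\end{proposition}
\begin{proof}
By the definitions, $\post_M^*(C)=S(M_C^+)\cap\conf(M)$ and $\pre_M^*(C)=S(M_C^-)\cap\conf(M)$, which gives one direction. The other follows from $S(M)=\post_M^*(C_0)\cap\pre_M^*(C_f)$, where $C_0$ and $C_f$ are the regular sets of initial and final configurations.
\qed
\end{proof}

\section{Conclusion}

The store language theorem for $r$-flip $\NPCM$s was derived from one lemma about regular languages of pushdown instructions and one about counter tests. The two meet only through token counts. Consequently, the proof still applies if acceptance is further restricted by linear conditions on how often each transition is used, since these can be added to $\Phi$.

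The construction applies Parikh's theorem in $r+1$ successive rounds, and no attempt was made to keep the resulting machine small. The question raised in \cite{IM19} of the complexity of constructing these store languages is not addressed here.

\end{document}
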